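\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hl}{H^1_{S_\lambda}}

\begin{document}

\title[Incomplete systems of iterated Riesz transforms]{Incomplete systems of iterated Riesz transforms, product Hardy spaces and sharp endpoint estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}


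\begin{abstract}
A product Hardy space in $k$ parameters is characterized by the integrability of $2^k$ iterated Riesz transforms. We determine exactly how much is lost when these are replaced by an arbitrary finite system of polynomials in the transforms. On the polydisc we find all a priori inequalities between such operators in the scale $L(\log L)^a$, including weak type: an inequality holds if and only if it comes from a polynomial identity of the corresponding degree on the cube $\{-1,1\}^k$. Consequently, functions with spectrum in a union of orthants obey the sharp maximal and Fatou theorems of $d$ parameters, where $d$ is the interpolation degree of the set of orthants. For Bessel Schr\"odinger operators we obtain a necessary and sufficient condition for a system to control the product Hardy norm with a given logarithmic loss. In particular we find all polynomial systems that characterize this space and that decompose its dual BMO space.
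\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Two classical facts describe the product theory near $L^1$. The first is that each parameter costs one logarithm. On the torus $\T^k$ the nontangential maximal function maps $L(\log L)^k$ into $L^1$ and $L(\log L)^{k-1}$ into $L^{1,\infty}$, and these exponents are sharp; see \cite{JMZ}, \cite[Chapter XVII]{Z}, and \cite{CLLP} for recent extensions. The second is that nothing is lost when all $2^k$ iterated conjugate functions are integrable. This is the Riesz transform characterization of the product Hardy space \cite{GS,CF}.

Betancor, Duong, Li, Wick and Yang \cite{BDLWY} carried the second fact over to the Bessel Schr\"odinger operator of Muckenhoupt and Stein \cite{MS},
\[
S_\lambda:=-\frac{d^2}{dx^2}+\frac{\lambda^2-\lambda}{x^2},\qquad x>0,
\]
whose Riesz transform is $R_\lambda:=x^\lambda\frac{d}{dx}x^{-\lambda}S_\lambda^{-1/2}$. For two parameters and $\lambda>1$ they showed that the maximal functions, the square functions and the four functions $f$, $R_1f$, $R_2f$, $R_1R_2f$ all define the same Hardy space. They deduced a four-term decomposition of the dual BMO space.

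This paper settles what happens between these two extremes. Suppose that only some of the iterated transforms, or some polynomial combinations of them, are under control. Which other transforms are then controlled, and how many logarithms separate us from the Hardy space? For one parameter, the systems of smooth homogeneous singular integrals that lose nothing were found by Janson \cite{J} and Uchiyama \cite{U}. With $k$ parameters there is a whole scale of possible losses. We compute the loss for every system, first on the polydisc and then in the Bessel setting.

We need some notation. Let $\cQ:=\{-1,1\}^k$, and let $\cP$ be the space of complex functions on $\cQ$. For $S\subset\{1,\dots,k\}$ put $\sigma_S:=\prod_{j\in S}\sigma_j$. We write $\cP_d$ for the span of the $\sigma_S$ with $|S|\le d$, so that $\cP_d=\{0\}$ for $d<0$.

The torus $\T^k=(\R/2\pi\Z)^k$ carries its normalized measure. For an integer $n$ put $\sgn n:=1$ if $n\ge0$ and $\sgn n:=-1$ otherwise. Let $\Sigma_j$ be the Fourier multiplier with symbol $\sgn n_j$. Up to a factor $i$ and the mean in $x_j$, this is the conjugate function in the $j$th variable. For $t\in\cP$, let $t(\Sigma)$ have the symbol $t(\sgn n_1,\dots,\sgn n_k)$. These operators are all the polynomials in $\Sigma_1,\dots,\Sigma_k$. We denote by $U_f(r,x)$, $r\in[0,1)^k$, the Poisson integral of $f$, and set
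\[
\cN f(x):=\sup\{|U_f(r,y)|:\ r\in[0,1)^k,\ |y_j-x_j|\le 1-r_j\text{ for all }j\}.
\]

\begin{defn}
For a function $f$ on a probability space, with decreasing rearrangement $f^*$, let
\[
\|f\|_{(a)}:=\int_0^1f^*(s)\log^a(e/s)\,ds\quad(a\ge0),\qquad
\|f\|_{(-1)}:=\sup_{0<s<1}sf^*(s).
\]
Thus $\|\cdot\|_{(a)}$ is a norm for $L(\log L)^a$, and $\|\cdot\|_{(-1)}$ is the quasi-norm of $L^{1,\infty}$.
\end{defn}

Our first main result lists all the inequalities that hold in this scale.

\begin{thm}\label{t1}
Let $t_1,\dots,t_N,u\in\cP$, let $a_1,\dots,a_N\ge0$, and let $b\in\{-1\}\cup[0,\infty)$. Put
\[
V:=\cP_{\lfloor a_1-b\rfloor}\,t_1+\dots+\cP_{\lfloor a_N-b\rfloor}\,t_N\subset\cP .
\]
\begin{enumerate}
\item[(i)] The inequality $\|u(\Sigma)f\|_{(b)}\ls\sum_i\|t_i(\Sigma)f\|_{(a_i)}$ holds for all $f\in C^\infty(\T^k)$ if and only if $u\in V$.
\item[(ii)] The inequality $\|\cN f\|_{(b)}\ls\sum_i\|t_i(\Sigma)f\|_{(a_i)}$ holds for all $f\in C^\infty(\T^k)$ if and only if $V=\cP$.
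\end{enumerate}
\end{thm}

When $b$ and all the $a_i$ vanish, part (i) says that an $L^1$ inequality can only come from a linear relation. For differential operators this is Ornstein's non-inequality \cite{O}; see also \cite{KK,KSW}. Theorem \ref{t1} is a graded form of that principle, in which each additional logarithm allows one more degree in the coefficients of the relation.

Our second main result concerns spectral gaps. For $E\subset\cQ$, we say that a measure $f$ has \emph{spectrum in $E$} if $\hat f(n)=0$ whenever $(\sgn n_1,\dots,\sgn n_k)\notin E$.

\begin{defn}
The \emph{interpolation degree} $d(E)$ of a nonempty set $E\subset\cQ$ is the least $d$ such that every function on $E$ is the restriction of an element of $\cP_d$.
\end{defn}

This invariant is known in combinatorics and complexity theory. It is at most the VC dimension of $E$, and hence at most $\log_2|E|$; see \cite{MR}. It turns out to be the effective number of parameters.

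\begin{thm}\label{t2}
Let $E\subset\cQ$ be nonempty, and let $d:=d(E)$.
\begin{enumerate}
\item[(i)] For $f$ with spectrum in $E$ and $1<p\le2$,
\[
\|\cN f\|_1\ls\|f\|_{(d)},\qquad \|\cN f\|_p\ls(p-1)^{-d}\|f\|_p ,
\]
and if $d\ge1$, then $\|\cN f\|_{1,\infty}\ls\|f\|_{(d-1)}$. No exponent here can be replaced by a smaller nonnegative one.
\item[(ii)] Let $f$ have spectrum in $E$. Assume that $f\in L(\log L)^{d-1}$ if $d\ge2$, and that $f$ is a finite measure if $d\le1$. Then $U_f$ has unrestricted nontangential limits almost everywhere.
\item[(iii)] If $0\le a<d-1$, there is $f\in L(\log L)^a$ with spectrum in $E$ such that
\[
\limsup_{r\to(1,\dots,1)}|U_f(r,x)|=\infty\quad\text{for almost every }x.
\]
\end{enumerate}
\end{thm}

The two classical facts above are the cases $E=\cQ$ and $|E|=1$. (For the effect of a single orthant on the Littlewood--Paley square function, see \cite{BRS}.) Two intermediate cases are of particular interest.

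\begin{cor}\label{c1}
Let $k\ge2$.
\begin{enumerate}
\item[(i)] If $\mu$ annihilates the bidisc algebra, then $\|\cN\mu\|_{1,\infty}\ls\|\mu\|$, and $U_\mu$ has unrestricted nontangential limits almost everywhere. Both statements fail on $\T^k$ for $k\ge3$, even for absolutely continuous measures.
\item[(ii)] On each eigenspace of $\Sigma_1\cdots\Sigma_k$, Theorem \ref{t2} holds with $d=\lfloor k/2\rfloor$. In particular, $\cN$ is of weak type $(1,1)$ there if and only if $k\le3$.
\end{enumerate}
\end{cor}

Eigenfunctions of the double Hilbert transform were recently studied in \cite{ADPP}, in connection with iterated commutators.

We now turn to Bessel operators. Fix $\lambda=(\lambda_1,\dots,\lambda_k)\in(0,\infty)^k$. Let $R_j$ be $R_{\lambda_j}$ acting in the $j$th variable of $\R_+^k$, and write $R:=(R_1,\dots,R_k)$ and $R_S:=\prod_{j\in S}R_j$.

\begin{defn}
The Hardy space $\Hl$ is the completion of the set of $f\in L^1\cap L^2(\R_+^k)$ for which
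\[
\|f\|_{\Hl}:=\sum_{S\subset\{1,\dots,k\}}\|R_Sf\|_1<\infty .
\]
\end{defn}

For $k=2$ and $\lambda_1=\lambda_2>1$ this is the space of \cite{BDLWY}. In that case the norm may be replaced by any of the maximal or square function norms considered there, and the dual space is ${\rm BMO}_{S_\lambda}$.

The appropriate Zygmund classes on $\R_+^k$ are the dilation invariant ones.

\begin{defn}
For $f$ on $\R_+^k$ let $\tilde f(y):=e^{y_1+\dots+y_k}f(e^{y_1},\dots,e^{y_k})$. For $a\ge0$ and $F$ on $\R^k$ put
\[
\|F\|_{[a]}:=\sum_{l\in\Z^k}\big\|F|_{l+[0,1)^k}\big\|_{(a)},
\]
and write $\|f\|_{[a]}:=\|\tilde f\|_{[a]}$. In particular $\|f\|_{[0]}=\|f\|_1$.
\end{defn}

The transforms $R_j$ do not square to $-I$, so the cube $\cQ$ no longer carries all the information. For $\xi\in\R$ let
\begin{equation}\label{e:m}
m_j(\xi):=\frac{i\xi-\lambda_j}{2}\,
\bigg|\frac{\Gamma\big((\lambda_j+i\xi)/2\big)}{\Gamma\big((\lambda_j+1+i\xi)/2\big)}\bigg|^2 .
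\end{equation}
This is a curve in the open left half-plane, running from $-i$ to $i$. Let $\dot\R:=\R\cup\{\infty\}$. To each $\xi\in\dot\R^k$ we attach the finite set
\[
Z_\xi:=Z_1\times\dots\times Z_k,\qquad
Z_j:=\begin{cases}\{m_j(\xi_j)\},&\xi_j\in\R,\\ \{i,-i\},&\xi_j=\infty.\end{cases}
\]

\begin{defn}
Let $t=(t_1,\dots,t_N)$ be polynomials on $\C^k$. Then $d_\lambda(t)$ is the least integer $d\ge0$ with the following property: for every $\xi\in\dot\R^k$, every function on $Z_\xi$ has the form $\sum_iq_it_i$ with polynomials $q_i$ of degree at most $d$. If there is no such integer, $d_\lambda(t):=\infty$.
\end{defn}

The third main result extends the Riesz transform characterization in \cite{BDLWY} to all systems.

\begin{thm}\label{t3}
Let $t_1,\dots,t_N$ be polynomials on $\C^k$, and let $a\ge0$. The inequality
\begin{equation}\label{e:main}
\|f\|_{\Hl}\ls\sum_{i=1}^N\|t_i(R)f\|_{[a]},\qquad f\in L^1\cap L^2(\R_+^k),
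\end{equation}
holds if and only if $a\ge d_\lambda(t)$. Moreover, $\|f\|_{\Hl}\approx\sum_i\|t_i(R)f\|_1$ if and only if $d_\lambda(t)=0$, that is, if and only if the $t_i$ span the functions on $Z_\xi$ for every $\xi$.
\end{thm}

The condition does depend on $\lambda$. Take $k=1$ and $c=-\pi/2$. The pair $R-c$, $R(R-c)$ characterizes $\Hl$ for $\lambda=2$, but not for $\lambda=1$. Indeed, the curve \eqref{e:m} meets the real axis only at $\xi=0$, where it equals $-4/\pi$ and $-\pi/2$ respectively.

As applications we describe all polynomial decompositions of the dual space, and we count the transforms needed for a given loss.

\begin{cor}\label{c2}
The following statements are equivalent:
\begin{enumerate}
\item[(i)] $d_\lambda(t)=0$;
\item[(ii)] every bounded functional on $\Hl$ has the form $f\mapsto\sum_i\int g_i\,t_i(R)f$ with $g_1,\dots,g_N\in L^\infty(\R_+^k)$.
\end{enumerate}
\end{cor}

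\begin{cor}\label{c3}
\begin{enumerate}
\item[(i)] Let $\mathcal F$ be a nonempty family of subsets of $\{1,\dots,k\}$. Then $\|f\|_{\Hl}\ls\sum_{S\in\mathcal F}\|R_Sf\|_{[a]}$ if and only if $a$ is at least the covering radius
\[
\max_{S'}\,\min_{S\in\mathcal F}|S\triangle S'|
\]
of $\mathcal F$.
\item[(ii)] Let $0\le d\le k$. The least $N$ for which some $t_1,\dots,t_N\in\cP$ satisfy $\|\cN f\|_1\ls\sum_i\|t_i(\Sigma)f\|_{(d)}$ on $\T^k$ is
\[
\Big\lceil 2^k\Big/\sum_{j\le d}\binom kj\Big\rceil .
\]
At least this many polynomials are needed for \eqref{e:main} with $a=d$.
\end{enumerate}
\end{cor}

For example, omitting any one of the four functions in \cite{BDLWY} costs exactly one logarithm. With seven parameters, the $16$ transforms indexed by the Hamming code lose only one logarithm, whereas $f$ alone loses seven.

The proofs are short and use classical tools. The test functions are combinations of tensor products of Poisson and conjugate Poisson kernels, with coefficients chosen by duality on $\cQ$. The random construction for Theorem \ref{t2}(iii) is Stein's \cite{St}, and the localization in Theorem \ref{t3} is a module version of Wiener's lemma. Two questions remain outside the scope of the paper. We do not treat factors of dimension greater than one, where Uchiyama's theorem shows that the criterion of Theorem \ref{t1} must change. Nor do we characterize the iterated commutators of \cite{BDLWY}; for the recent failure of the corresponding Nehari theorem on the bidisc, see \cite{N}.

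The paper is organized as follows. Section 2 contains the upper bounds and the test functions. We prove Theorem \ref{t1} in Section 3 and Theorem \ref{t2} in Section 4. Section 5 identifies the Bessel Riesz transforms as multipliers in logarithmic coordinates, and Section 6 proves Theorem \ref{t3}. The corollaries are proved in Section 7.

We write $A\ls B$ if $A\le CB$, and $A\approx B$ if $A\ls B\ls A$. The constants may depend on $k$, $\lambda$, the fixed systems and the logarithmic exponents. They never depend on $f$, on $p\in(1,2]$, or on the parameter $L$ below.

\section{Endpoint estimates and test functions}

\subsection{Upper bounds}

\begin{lem}\label{l:CZ}
Let $T$ be a linear operator on a probability space that is of weak type $(1,1)$ and bounded on $L^2$. Then $\|Tf\|_{(a)}\ls\|f\|_{(a+1)}$ for $a=-1$ and for all $a\ge0$.
\end{lem}

\begin{proof}
The case $a=-1$ is the hypothesis. For $a\ge 0$ we use Calder\'on's inequality \cite[Chapter 4, \S4]{BS}:
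\[
(Tf)^*(s)\ls\frac1s\int_0^sf^*(v)\,dv+s^{-1/2}\int_s^1f^*(v)v^{-1/2}\,dv .
\]
Integrate against $\log^a(e/s)\,ds$ and apply Fubini's theorem. The two terms give at most $C\|f\|_{(a+1)}$ and $C\|f\|_{(a)}$.
\end{proof}

The lemma applies to each $\Sigma_j$, by Kolmogorov's theorem and Fubini's theorem. Also $\|\Sigma_j\|_{L^p\to L^p}\ls(p-1)^{-1}$ for $1<p\le2$. By iteration, for $q\in\cP_d$,
\begin{equation}\label{e:up}
\|q(\Sigma)f\|_{(b)}\ls\|f\|_{(a)}\quad\text{if }a\ge0,\ a-b\ge d,
\qquad
\|q(\Sigma)f\|_p\ls(p-1)^{-d}\|f\|_p .
\end{equation}
Here and below $b\in\{-1\}\cup[0,\infty)$. For $\sigma\in\cQ$ put $f_\sigma:=\mathbf 1_{\{\sigma\}}(\Sigma)f$, so that $f=\sum_\sigma f_\sigma$.

\begin{lem}\label{l:max}
If $f\in C^\infty(\T^k)$ and $1\le p\le2$, then
\[
\|\cN f\|_{(b)}\ls\sum_\sigma\|f_\sigma\|_{(b)},\qquad \|\cN f\|_p\ls\sum_\sigma\|f_\sigma\|_p .
\]
\end{lem}

\begin{proof}
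The Poisson integral of $f_\sigma$ is holomorphic or antiholomorphic in each variable. The square root of its modulus is therefore subharmonic in each variable. Hence
\[
\cN f_\sigma\ls\big(M|f_\sigma|^{1/2}\big)^2,
\]
where $M$ is the composition of the $k$ one-dimensional Hardy--Littlewood maximal operators. The $L^p$ bound follows, because $M$ is uniformly bounded on $L^{2p}$.

Since $M$ is bounded on $L^{3/2}$ and on $L^\infty$, we also have
\[
(\cN f_\sigma)^*(s)\ls\Big(\int_0^1h(vs)\,dv\Big)^{4/3},\qquad h:=(f_\sigma^*)^{3/4}.
\]
For $b=-1$, insert the bound $f_\sigma^*(s)\le\|f_\sigma\|_{(-1)}/s$. For $b\ge0$, the norm of $h(v\,\cdot)$ in $L^{4/3}(\log^b(e/s)\,ds)$ is at most $v^{-3/4}$ times that of $h$. Minkowski's inequality completes the proof.
\end{proof}

\subsection{Test functions}

Let $L$ be large and put $\varepsilon:=e^{-L}$. For $0<\rho<1$ let
\[
\kappa_\rho(x):=\sum_{n\ge1}\rho^ne^{inx}=\frac{\rho e^{ix}}{1-\rho e^{ix}} .
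\]
To $\phi\in\cP$ we associate the smooth function
\begin{equation}\label{e:test}
f^\phi(x):=\sum_{\sigma\in\cQ}\phi(\sigma)\prod_{j=1}^k\sigma_j\,\kappa_{1-\varepsilon}(\sigma_jx_j).
\end{equation}
The term indexed by $\sigma$ has its spectrum in the open orthant $\{n:\sigma_jn_j>0\text{ for all }j\}$. Consequently $f^\phi$ has spectrum in the support of $\phi$, and
\begin{equation}\label{e:act}
t(\Sigma)f^\phi=f^{t\phi},\qquad t\in\cP .
\end{equation}
We write $\phi\perp W$ if $\sum_\sigma\phi(\sigma)w(\sigma)=0$ for all $w\in W$.

The next two lemmas are the basis of all the lower bounds. Vanishing moments of $\phi$ make $f^\phi$ small, but they cannot make its Poisson integral small.

\begin{lem}\label{l:small}
Let $m\ge-1$ be an integer, and let $\phi\perp\cP_m$. Then $\|f^\phi\|_\infty\ls e^{kL}$, and
\[
\|f^\phi\|_{(a)}\ls L^{k-m-1+a},\qquad a\ge0 .
\]
\end{lem}

\begin{proof}
The first bound is clear. If $m\ge k$ then $\phi=0$, so we assume $m<k$. Put
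\[
\alpha(x):=\kappa_{1-\varepsilon}(x)+\kappa_{1-\varepsilon}(-x),\qquad
\beta(x):=\kappa_{1-\varepsilon}(x)-\kappa_{1-\varepsilon}(-x).
\]
Since $\alpha+1$ is a Poisson kernel, $\|\alpha\|_1\le2$. Since $|\kappa_{1-\varepsilon}(x)|\ls(\varepsilon+|x|)^{-1}$ on $[-\pi,\pi]$, we have $\|\beta\|_1\ls L$.

Now $\sigma_j\kappa_{1-\varepsilon}(\sigma_jx_j)=\frac12\big(\beta(x_j)+\sigma_j\alpha(x_j)\big)$. Expanding the product in \eqref{e:test} gives
\[
f^\phi(x)=\sum_S\hat\phi(S)\prod_{j\in S}\alpha(x_j)\prod_{j\notin S}\beta(x_j),
\qquad \hat\phi(S):=2^{-k}\sum_\sigma\phi(\sigma)\sigma_S .
\]
Only sets with $|S|\ge m+1$ contribute. Thus $\|f^\phi\|_1\ls L^{k-m-1}$. Splitting the integral that defines $\|\cdot\|_{(a)}$ at $s=e^{-kL}$, we get
\[
\|f^\phi\|_{(a)}\ls L^a\|f^\phi\|_1+L^ae^{-kL}\|f^\phi\|_\infty\ls L^{k-m-1+a}. \qedhere
\]
\end{proof}

Let $A_L:=[\varepsilon^{1/2},\varepsilon^{1/4}]^k$ and $\pi(x):=(x_1\cdots x_k)^{-1}$.

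\begin{lem}\label{l:large}
Let $\phi\in\cP$, and let $L$ be sufficiently large.
\begin{enumerate}
\item[(i)] If $\sum_\sigma\phi(\sigma)\ne0$, then $|f^\phi|\gs\pi$ on $A_L$.
\item[(ii)] If $\phi\ne0$, then for every $x\in A_L$ there is $r\in[\frac12,1)^k$ with $|U_{f^\phi}(r,x)|\gs\pi(x)$.
\item[(iii)] There are $\tau\ge1$ and $B\subset A_L$ such that $\pi\ge\tau$ on $B$ and $\tau|B|\gs L^{k-1}$. Every function $G$ with $|G|\gs\pi$ on $A_L$ satisfies $\|G\|_{(b)}\gs L^{k+b}$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $s\in[0,1]^k$. For $x\in A_L$ put $r_j:=1-s_jx_j$; the value $r_j=1$ refers to boundary values. Passing to the Poisson integral replaces $1-\varepsilon$ in the $j$th factor of \eqref{e:test} by $\rho_j:=(1-\varepsilon)r_j$. On $A_L$ we have $x_j\le\varepsilon^{1/4}$ and $\varepsilon/x_j\le\varepsilon^{1/2}$. Therefore
\[
\sigma_j\kappa_{\rho_j}(\sigma_jx_j)=\frac{\sigma_j\big(1+O(\varepsilon^{1/4})\big)}{x_j(s_j-i\sigma_j)}
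=\frac1{x_j}\Big(\frac{i+\sigma_js_j}{1+s_j^2}+O(\varepsilon^{1/4})\Big).
\]
Multiplying these and summing over $\sigma$, we find
\[
\frac{U_{f^\phi}(r,x)}{\pi(x)}
=\frac{2^k}{\prod_j(1+s_j^2)}\sum_S\hat\phi(S)\,i^{k-|S|}\prod_{j\in S}s_j+O(\varepsilon^{1/4}).
\]
At $s=0$ the main term is $i^k\sum_\sigma\phi(\sigma)$, which gives (i). If $\phi\ne0$, the sum over $S$ is a nonzero polynomial in $s$. It is then nonzero at some $s\in(0,1]^k$, which gives (ii).

For (iii), note that $\int_{A_L}\pi\approx L^k$ and $1\le\pi\le e^{kL/2}$ on $A_L$. One of the $O(L)$ sets $B=A_L\cap\{\tau\le\pi<2\tau\}$, with $\tau=1,2,4,\dots$, must satisfy $\tau|B|\gs L^{k-1}$. This also proves the bound for $b=-1$. For $b\ge0$,
\[
\|G\|_{(b)}\ge\log^b(e/|A_L|)\int_{A_L}|G|\gs L^{k+b}. \qedhere
\]
\end{proof}

\section{Proof of first main result: Theorem \ref{t1}}

Put $m_i:=\max\{\lfloor a_i-b\rfloor,-1\}$. Then $V=\sum_i\cP_{m_i}t_i$, and
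\begin{equation}\label{e:gap}
a_i-m_i-1<b\qquad\text{for all }i .
\end{equation}

\medskip
{\bf Step 1: sufficiency.} If $u=\sum_iq_it_i$ with $q_i\in\cP_{m_i}$, then
\[
u(\Sigma)f=\sum_iq_i(\Sigma)\,t_i(\Sigma)f .
\]
The inequality in (i) follows from \eqref{e:up}. If $V=\cP$, we apply it to each $u=\mathbf 1_{\{\sigma\}}$, and Lemma \ref{l:max} gives the inequality in (ii).

\medskip
{\bf Step 2: necessity.} Suppose that $\phi\perp V$. Then $t_i\phi\perp\cP_{m_i}$ for every $i$. By \eqref{e:act}, Lemma \ref{l:small} and \eqref{e:gap},
\begin{equation}\label{e:rhs}
\sum_i\|t_i(\Sigma)f^\phi\|_{(a_i)}\ls\sum_iL^{k-m_i-1+a_i}=o(L^{k+b}),\qquad L\to\infty .
\end{equation}

If $u\notin V$, we can choose $\phi\perp V$ with $\sum_\sigma u(\sigma)\phi(\sigma)\ne0$. Parts (i) and (iii) of Lemma \ref{l:large}, applied to $u\phi$, give
\[
\|u(\Sigma)f^\phi\|_{(b)}=\|f^{u\phi}\|_{(b)}\gs L^{k+b}.
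\]
In view of \eqref{e:rhs}, the inequality in (i) fails.

If $V\ne\cP$, we choose any nonzero $\phi\perp V$. Parts (ii) and (iii) of Lemma \ref{l:large} give $\|\cN f^\phi\|_{(b)}\gs L^{k+b}$, so the inequality in (ii) fails. \qed

\medskip
We record one fact for Section 6. The Fourier series of $f^\phi$ converges absolutely, and none of its frequencies has a zero coordinate. Hence, when $u\notin V$, the inequality in (i) fails already on trigonometric polynomials whose frequencies have no zero coordinate.

\section{Proof of second main result: Theorem \ref{t2}}

By the definition of $d$, for each $\sigma\in\cQ$ there is $q_\sigma\in\cP_d$ that agrees with $\mathbf 1_{\{\sigma\}}$ on $E$. Thus
\begin{equation}\label{e:q}
f_\sigma=q_\sigma(\Sigma)f\qquad\text{whenever $f$ has spectrum in $E$.}
\end{equation}
On the other hand, $\cP_{d-1}$ does not restrict onto all functions on $E$. So there is a nonzero $\phi$, supported in $E$, with $\phi\perp\cP_{d-1}$. We fix such a $\phi$ for this section. The function $f^\phi$ has spectrum in $E$, and Lemmas \ref{l:small} and \ref{l:large} give
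\begin{equation}\label{e:ex}
\|f^\phi\|_{(a)}\ls L^{k-d+a},\qquad \|\cN f^\phi\|_{(b)}\gs L^{k+b}.
\end{equation}

\subsection{Proof of (i)}

For smooth $f$ the three inequalities follow from \eqref{e:q}, \eqref{e:up} and Lemma \ref{l:max}.

For general $f$ we apply them to the Poisson means $f^{(\rho)}:=U_f((\rho,\dots,\rho),\cdot)$. These are smooth, have spectrum in $E$, and have no larger norm than $f$. Since $\cN f\le\liminf_{\rho\to1}\cN f^{(\rho)}$, the inequalities pass to the limit. When $d\le1$, the same argument gives $\|\cN\mu\|_{1,\infty}\ls\|\mu\|$ for measures with spectrum in $E$.

The sharpness of the two logarithmic exponents follows from \eqref{e:ex}, with $b=0$ and $b=-1$. For the $L^p$ bound take $p=1+1/L$. Then
\[
\|f^\phi\|_p\le\|f^\phi\|_1^{1/p}\|f^\phi\|_\infty^{1-1/p}\ls L^{k-d},
\qquad
\|\cN f^\phi\|_p\ge\|\cN f^\phi\|_1\gs L^k .
\]
The ratio is at least a constant times $L^d=(p-1)^{-d}$.

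\subsection{Proof of (ii)}

Write $U_f=\sum_\sigma U_\sigma$, where $U_\sigma$ is the part of the series with frequencies in the orthant $\sigma$. By \eqref{e:q} and \eqref{e:up}, applied to the Poisson means of $f$, the functions $U_\sigma(r,\cdot)$ are bounded in $L^{1,\infty}(\T^k)$. Hence they are bounded in $L^{1/2}(\T^k)$.

After conjugating the variables for which $\sigma_j=-1$, each $U_\sigma$ therefore belongs to the holomorphic Hardy space $H^{1/2}$ of the polydisc. By Zygmund's theorem \cite[Chapter XVII, \S4]{Z}, such a function has unrestricted nontangential limits almost everywhere.

\subsection{Proof of (iii)}

Put $\Phi(v):=v\log^a(e+v)$, and fix $\gamma$ with $0<\gamma<d-1-a$. With $\tau$ and $B$ as in Lemma \ref{l:large}(iii), let $g:=L^\gamma f^\phi/\tau$. For each $x\in B$ there is $r\in[\frac12,1)^k$ with $|U_g(r,x)|\gs L^\gamma$. Also, by Lemma \ref{l:small},
\[
\int\Phi(|g|)\ls L^{a+\gamma+k-d}/\tau\ls L^{a+\gamma+1-d}\,|B| .
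\]
The last exponent is negative. We let $L$ run through a rapidly increasing sequence, and list each pair $(g,B)$ exactly $\lceil1/|B|\rceil$ times. This produces smooth functions $g_l$ with spectrum in $E$, sets $B_l$ and numbers $K_l\to\infty$ such that
\[
\sum_l\int\Phi(|g_l|)<\infty,\qquad \sum_l|B_l|=\infty,\qquad
\sup_{r\in[1/2,1)^k}|U_{g_l}(r,x)|>K_l\quad(x\in B_l).
\]

Let the $y_l$ be uniformly distributed on $\T^k$, and let the $\epsilon_l$ be random signs, all independent. Define
\[
f(x):=\sum_{l\ge1}\epsilon_l\,h_l(x),\qquad h_l(x):=g_l(lx-y_l).
\]
Since $\Phi(v)\ge v$, the series converges absolutely in $L^1$, and $f$ has spectrum in $E$.

The function $\Psi(v):=\Phi(\sqrt v)$ is increasing, and $\Psi(v)/v$ is decreasing up to a constant factor. So $\Psi$ is comparable to a concave function that vanishes at $0$. Jensen's inequality and subadditivity give
\[
\mathbb E_\epsilon\int\Phi(|f|)\ls\int\Psi\Big(\sum_l|h_l|^2\Big)\ls\sum_l\int\Phi(|g_l|)<\infty .
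\]
Thus $f\in L(\log L)^a$ almost surely.

Now fix $x$. By the Borel--Cantelli lemma, almost surely $lx-y_l\in B_l$ for infinitely many $l$. Fix such a sequence $(y_l)$. We have
\[
U_{h_l}(r,x)=U_{g_l}\big((r_1^l,\dots,r_k^l),\,lx-y_l\big).
\]
So for each of these $l$ there is $r^{(l)}\in[2^{-1/l},1)^k$ with $|U_{h_l}(r^{(l)},x)|>K_l$. Changing the sign $\epsilon_l$ alone shows that $|U_f(r^{(l)},x)|>K_l$ with probability at least $\frac12$. It follows that
\[
\limsup_{r\to(1,\dots,1)}|U_f(r,x)|=\infty
\]
with probability at least $\frac12$. Each $U_{h_l}$ is bounded, so this is a tail event for the signs, and its probability is $1$. Fubini's theorem completes the proof. \qed

\section{Bessel Riesz transforms in logarithmic coordinates}

We write $m(\xi):=(m_1(\xi_1),\dots,m_k(\xi_k))$ and $m_S:=\prod_{j\in S}m_j$, where $m_j$ is regarded as a function of $\xi_j$. The Fourier multiplier on $\R^k$ with symbol $Q$ is denoted by $Q(D)$.

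\begin{lem}\label{l:mellin}
Each $m_j$ is bounded together with all its derivatives, and as $|\xi|\to\infty$,
\begin{equation}\label{e:asy}
m_j(\xi)=i\xi/|\xi|+O(|\xi|^{-1}),\qquad m_j'(\xi)=O(|\xi|^{-1}).
\end{equation}
If $q$ is a polynomial on $\C^k$ and $f\in L^1\cap L^2(\R_+^k)$, then, in the sense of distributions,
\begin{equation}\label{e:conj}
\widetilde{q(R)f}=q(m)(D)\,\tilde f .
\end{equation}
\end{lem}

\begin{proof}
We first work in one variable. Let
\[
\mathcal H_\lambda f(x):=\int_0^\infty\sqrt{xy}\,J_{\lambda-1/2}(xy)f(y)\,dy
\]
be the Hankel transform. On $L^2$ we have $R_\lambda=-\mathcal H_{\lambda+1}\mathcal H_\lambda$; see \cite[\S16]{MS} and \cite[Section 5]{BDLWY}. Let $\mathcal Mf(s):=\int_0^\infty f(x)x^{s-1}dx$ be the Mellin transform. On the line $\operatorname{Re}s=\frac12$,
\[
\mathcal M(\mathcal H_\lambda f)(s)=2^{s-1/2}\,\frac{\Gamma(\frac{\lambda+s}2)}{\Gamma(\frac{\lambda+1-s}2)}\,\mathcal Mf(1-s);
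\]
see \cite[Chapter VIII]{T}. Applying this twice gives $\mathcal M(R_\lambda f)=G\,\mathcal Mf$, where
\[
G(s):=-\frac{\Gamma(\frac{\lambda+1-s}2)\,\Gamma(\frac{\lambda+1+s}2)}{\Gamma(\frac{\lambda+s}2)\,\Gamma(\frac{\lambda+2-s}2)} .
\]

The function $G$ is holomorphic for $|\operatorname{Re}s|<\lambda+1$, and $G(1-i\xi)$ is the function in \eqref{e:m}. By Stirling's formula, $G(s)=\pm i+O(|s|^{-1})$ as $\operatorname{Im}s\to\mp\infty$, uniformly in closed substrips. Together with Cauchy's estimates, this proves the statements about $m_j$.

If $f\in C_c^\infty(\R_+^k)$, then $\mathcal Mf$ is entire and decreases rapidly in vertical strips. In the Mellin inversion formula for $q(R)f$ we may therefore move each line of integration to $\operatorname{Re}s_j=1$. Since $\mathcal Mf(1-i\xi)$ is the Fourier transform of $\tilde f$, this gives \eqref{e:conj}.

For general $f$, approximate in $L^1\cap L^2$ by functions in $C_c^\infty$. Both sides of \eqref{e:conj} then converge as distributions.
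\end{proof}

We shall use the standard fact that if $Q,Q'\in L^2(\R)$, then $Q$ is the Fourier transform of an $L^1$ function.

\begin{lem}\label{l:loc}
For $a\ge0$ and every $S$, we have $\|m_S(D)F\|_{[a]}\ls\|F\|_{[a+|S|]}$.
\end{lem}

\begin{proof}
It is enough to treat $S=\{j\}$. Let $\chi\in C_c^\infty(-1,1)$ be even and equal to $1$ near $0$, and let $h$ be the principal value distribution $-\chi(y)/(\pi y)$. Then $\hat h'$ is a Schwartz function, and $\hat h(\xi)\to\pm i$ as $\xi\to\pm\infty$. By \eqref{e:asy}, $m_j-\hat h$ and its derivative lie in $L^2$. Thus $m_j=\hat h+\hat K$ with $K\in L^1(\R)$.

A translation increases $\|\cdot\|_{[a]}$ by at most a factor $2^k$. So convolution with $K$ in the $j$th variable is bounded for this norm.

Convolution with $h$ in the $j$th variable is of weak type $(1,1)$ and bounded on $L^2$. Its values on a unit cube depend only on the restriction of $F$ to three unit cubes. We apply Lemma \ref{l:CZ} to each of these restrictions and sum over the cubes.
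\end{proof}

\section{Proof of third main result: Theorem \ref{t3}}

Let $\cW$ be the algebra of Fourier transforms of the measures
\[
\sum_{J\subset\{1,\dots,k\}}g_J(y_J)\,dy_J\otimes\delta_0(y_{J^c}),\qquad g_J\in L^1(\R^J).
\]
It is the projective tensor product of $k$ copies of the Wiener algebra with a unit adjoined. By the Wiener--Gelfand theorem, its maximal ideals are
\[
\mathfrak m_\xi:=\{w\in\cW:\ w(\xi)=0\},\qquad \xi\in\dot\R^k .
\]
For $w\in\cW$ the operator $w(D)$ is bounded on $L^1(\R^k)$.

By \eqref{e:asy}, the function $m_j^2+1$ belongs to $\cW$ and vanishes where $\xi_j=\infty$. Hence the finitely generated $\cW$-module
\[
\cA:=\sum_S\cW\,m_S
\]
of functions on $\R^k$ is an algebra. It contains $q(m)$ for every polynomial $q$, so \eqref{e:conj} gives
\begin{equation}\label{e:easy}
\|q(R)f\|_1\ls\|f\|_{\Hl}.
\end{equation}
The last assertion of the theorem is therefore the case $a=0$ of the first, which we now prove.

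\medskip
{\bf Step 1: $a\ge d_\lambda(t)$ implies \eqref{e:main}.} Put $d:=d_\lambda(t)$, and consider the submodule
\[
\cB:=\sum_{i=1}^N\sum_{|S|\le d}\cW\,m_S\,t_i(m)\subset\cA .
\]
We claim that $\cB=\cA$. The module $\cA/\cB$ is finitely generated. By Nakayama's lemma, applied at every maximal ideal, it is enough to show that
\begin{equation}\label{e:nak}
\cA=\cB+\mathfrak m_\xi\cA\qquad\text{for every }\xi\in\dot\R^k .
\end{equation}

Fix $\xi$. We first show that $q(m)\in\mathfrak m_\xi\cA$ whenever the polynomial $q$ vanishes on $Z_\xi$. Such a $q$ lies in the ideal generated by the polynomials $z_j^2+1$ with $\xi_j=\infty$, and $z_j-c_j$ with $\xi_j\in\R$, where $c_j:=m_j(\xi_j)$. Since $\mathfrak m_\xi\cA$ is an ideal of $\cA$, we need only check these generators.

For the first kind, $m_j^2+1\in\mathfrak m_\xi$. For the second kind, choose $\theta\in C_c^\infty(\R)$ with $\theta(\xi_j)=1$, regarded as a function of the $j$th variable. Then
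\[
m_j-c_j=\theta\,(m_j-c_j)+(1-\theta)(m_j-c_j).
\]
Both $\theta\,(m_j-c_j)$ and $1-\theta$ belong to $\mathfrak m_\xi$, so the right side is in $\mathfrak m_\xi\cA$.

Now let $S'\subset\{1,\dots,k\}$. By the definition of $d$, there are polynomials $q_i$ of degree at most $d$ such that
\[
\prod_{j\in S'}z_j-\sum_iq_i(z)t_i(z)=0\qquad\text{on }Z_\xi .
\]
Because $m_j^2\in\cW$, we have $q_i(m)t_i(m)\in\cB$. Hence $m_{S'}\in\cB+\mathfrak m_\xi\cA$. This proves \eqref{e:nak} and the claim.

Thus for each $S'$ there are $w_{i,S}\in\cW$ with
\[
m_{S'}=\sum_{i=1}^N\sum_{|S|\le d}w_{i,S}\,m_S\,t_i(m).
\]
Let $f\in L^1\cap L^2$ be such that the right side of \eqref{e:main} is finite. We multiply the last identity by the Fourier transform of $\tilde f$. By \eqref{e:conj},
\[
\widetilde{R_{S'}f}=\sum_{i=1}^N\sum_{|S|\le d}w_{i,S}(D)\,m_S(D)\,\widetilde{t_i(R)f}.
\]
Lemma \ref{l:loc} now gives $\|R_{S'}f\|_1\ls\sum_i\|t_i(R)f\|_{[d]}$. Summing over $S'$ yields \eqref{e:main}.

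\medskip
{\bf Step 2: \eqref{e:main} implies $a\ge d_\lambda(t)$.} Fix $\xi\in\dot\R^k$, and let $J:=\{j:\xi_j=\infty\}$. We identify $Z_\xi$ with $\{-1,1\}^J$ by setting $z_j=i\sigma_j$ for $j\in J$. The restriction of a polynomial $q$ to $Z_\xi$ then becomes a function $q^\xi$ on this cube. We shall transfer \eqref{e:main} to the torus $\T^J$.

Let $g$ be a trigonometric polynomial on $\T^J$ whose frequencies have no zero coordinate. If $J$ is empty, take $g=1$. Fix a nonzero $\chi\in C_c^\infty(\R^k)$. For a positive integer $\nu$ and a large number $\Lambda$, define $f\in C_c^\infty(\R_+^k)$ by
\[
\tilde f(y)=\chi(y/\Lambda)\,e(y)\,g(2\pi\nu y_J),\qquad e(y):=\prod_{j\notin J}e^{i\xi_jy_j}.
\]

Let $q$ be a polynomial and put $Q:=q(m)$. All derivatives of $Q$ are bounded. For fixed $\eta\in\R^k$, the function
\[
\zeta\mapsto\big(Q(\eta+\zeta/\Lambda)-Q(\eta)\big)\hat\chi(\zeta)
\]
is therefore $O(\Lambda^{-1})$ in every Schwartz seminorm. It follows that
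\[
Q(D)\big[\chi(y/\Lambda)e^{i\eta\cdot y}\big]=Q(\eta)\,\chi(y/\Lambda)e^{i\eta\cdot y}
+O\big(\Lambda^{-1}(1+|y|/\Lambda)^{-k-1}\big).
\]
The error has $\|\cdot\|_{[a]}$ norm $O(\Lambda^{k-1})$.

Let $q_\nu g$ be obtained from $g$ by multiplying its $n$th coefficient by $Q(2\pi\nu n,\xi_{J^c})$. Summing over the frequencies of $g$, we see that $Q(D)\tilde f$ equals
\[
\chi(y/\Lambda)\,e(y)\,(q_\nu g)(2\pi\nu y_J)
\]
up to an error of norm $O(\Lambda^{k-1})$. On every cube $l+[0,1)^k$ the last factor has the same distribution as $q_\nu g$, and $\chi(y/\Lambda)=\chi(l/\Lambda)+O(\Lambda^{-1})$. By \eqref{e:conj},
\[
\lim_{\Lambda\to\infty}\Lambda^{-k}\|q(R)f\|_{[a]}=\|\chi\|_1\,\|q_\nu g\|_{(a)} .
\]
This holds for every $a\ge0$. By \eqref{e:asy}, $q_\nu g\to q^\xi(\Sigma)g$ uniformly as $\nu\to\infty$.

We insert $f$ in \eqref{e:main}, and let first $\Lambda\to\infty$ and then $\nu\to\infty$. The result is
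\[
\sum_{S\subset J}\Big\|\prod_{j\in S}\Sigma_j\,g\Big\|_1\ls\sum_i\|t_i^\xi(\Sigma)g\|_{(a)},
\]
with a constant independent of $g$.

If $J$ is empty, this says that some $t_i$ is nonzero at the single point of $Z_\xi$. Otherwise we apply Theorem \ref{t1}(i) on $\T^J$ with $b=0$, together with the remark at the end of Section 3. It shows that every $\sigma_S$ with $S\subset J$ lies in $\sum_i\cP_{\lfloor a\rfloor}t_i^\xi$.

In both cases, every function on $Z_\xi$ has the form $\sum_iq_it_i$ with $\deg q_i\le\lfloor a\rfloor$. Since $\xi$ was arbitrary, $d_\lambda(t)\le a$. \qed

\section{Applications: proofs of Corollaries \ref{c1}, \ref{c2} and \ref{c3}}

\begin{proof}[Proof of Corollary \ref{c1}]
(i) A measure $\mu$ annihilates the polydisc algebra if and only if $\bar\mu$ has spectrum in $E:=\cQ\setminus\{(1,\dots,1)\}$. The nonzero functions orthogonal to $\cP_{k-1}$ are multiples of $\sigma_1\cdots\sigma_k$. None of them is supported in $E$, so $d(E)\le k-1$. Since $\dim\cP_{k-2}=2^k-1-k<|E|$, we have $d(E)=k-1$. Both assertions now follow from Theorem \ref{t2}, using for $k=2$ the bound for measures noted in Section 4.1.

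(ii) The eigenspaces correspond to the sets $E=\{\sigma:\sigma_1\cdots\sigma_k=\pm1\}$. On such a set $\sigma_S=\pm\sigma_{S^c}$, which gives $d(E)\le\lfloor k/2\rfloor$. For $d<\lfloor k/2\rfloor$ we have $\dim\cP_d<2^{k-1}=|E|$. Hence $d(E)=\lfloor k/2\rfloor$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
By \eqref{e:easy}, the map $f\mapsto(t_i(R)f)_i$ extends to a bounded operator from $\Hl$ into $(L^1)^N$. Statement (ii) says that its adjoint is onto. This happens if and only if the operator is bounded below. By Theorem \ref{t3}, that is equivalent to (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c3}]
(i) Let $J$ be the set of infinite coordinates of $\xi$. The functions $m_j$ have no zeros, so on $Z_\xi$ the monomial $\prod_{j\in S}z_j$ is a nonzero multiple of $\sigma_{S\cap J}$. Its multiples by polynomials of degree at most $d$ span exactly the $\sigma_{S'}$ with $S'\subset J$ and $|S'\triangle(S\cap J)|\le d$.

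The degree required at $\xi$ is therefore the covering radius of $\{S\cap J:S\in\mathcal F\}$ among the subsets of $J$. This is largest when $J=\{1,\dots,k\}$. We conclude by Theorem \ref{t3}.

(ii) Put $D:=\dim\cP_d=\sum_{j\le d}\binom kj$. By Theorem \ref{t1}(ii), we seek the least $N$ for which $\sum_{i\le N}\cP_dt_i=\cP$. Counting dimensions gives $ND\ge2^k$. The same count at $\xi=(\infty,\dots,\infty)$ applies to \eqref{e:main}.

For the converse, call $E\subset\cQ$ \emph{independent} if the evaluations at its points are linearly independent functionals on $\cP_d$. This defines a matroid of rank $D$ on $\cQ$. It is invariant under coordinatewise multiplication by elements of $\cQ$.

Let $B$ be a basis of the matroid, and let $E\subset\cQ$. The sets $E\cap\sigma B$ are independent, and their average size over $\sigma\in\cQ$ is $|E|D/2^k$. Thus, with $N:=\lceil2^k/D\rceil$,
\[
|E|\le N\operatorname{rank}(E)\qquad\text{for every }E\subset\cQ .
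\]
By Edmonds' theorem \cite{E}, this is exactly the condition for $\cQ$ to be the union of $N$ independent sets $E_1,\dots,E_N$.

Take $t_i:=\mathbf 1_{E_i}$. Then $\cP_dt_i$ consists of all functions supported in $E_i$, and so $\sum_i\cP_dt_i=\cP$.
\end{proof}

\end{document}
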